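\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\Span}{span}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\rs}{{\mathrm s}}
\newcommand{\ru}{{\mathrm u}}

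\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Inverse problem for positive Hankel operators]
{An inverse problem for Hankel operators under a single positivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a self-adjoint Hankel operator in $\ell^2$, bounded or not, and let
$\Gamma_1=\Gamma S$ be the shifted operator. We prove that the spectral measure of
$\Gamma_1$ at the generalised vector $\Gamma e_0$ defines a bijection from the set of all
$\Gamma\geq0$ onto the set of all measures $\nu$ on $\bbR$ with
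$\int(1+s^2)^{-1}d\nu(s)<\infty$. Likewise, the spectral measure of $\Gamma$ at $e_0$
defines a bijection from the set of all $\Gamma$ with $\Gamma_1\geq0$ onto the set of all
probability measures on $\bbR$. Both maps are homeomorphisms. This extends a theorem of
G\'erard and Pushnitski, which requires boundedness and both positivity conditions.
The spectrum of $\Gamma$ is not assumed to be simple. As an application, we describe all
isospectral sets of positive Hankel operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Hankel operators}

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2=\ell^2(\bbZ_+)$ and let $S$ be the
shift, $Se_n=e_{n+1}$. A bounded operator $\Gamma$ has a Hankel matrix
$\{\alpha_{n+m}\}$ exactly when
\begin{equation}
\Gamma S=S^*\Gamma;
\label{a1}
\end{equation}
see \cite{Peller}. We take this relation as the definition in the unbounded case too.
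Thus a \emph{self-adjoint Hankel operator} is a self-adjoint operator $\Gamma$ in $\ell^2$
such that $x\in\Dom\Gamma$ if and only if $Sx\in\Dom\Gamma$, and \eqref{a1} holds on
$\Dom\Gamma$.

The shifted operator $\Gamma_1=S^*\Gamma$ has adjoint $\Gamma S$, so it is self-adjoint on
$\Dom\Gamma$. For bounded $\Gamma$ its matrix is $\{\alpha_{n+m+1}\}$.
Since $SS^*=I-(\cdot,e_0)e_0$, the two operators are linked by the rank one relation
\begin{equation}
\norm{\Gamma_1x}^2=\norm{\Gamma x}^2-\abs{(\Gamma x,e_0)}^2,\qquad x\in\Dom\Gamma.
\label{a2}
\end{equation}

\subsection{The classes $\calP_0$ and $\calP_1$}\label{sec.a2}

\begin{definition}
We write $\calP_0$ for the class of self-adjoint Hankel operators with $\Gamma\geq0$, and
$\calP_1$ for the class of self-adjoint Hankel operators with $\Gamma_1\geq0$.
The elements of $\calP_0\cap\calP_1$ are called \emph{doubly positive}.
\end{definition}

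By Proposition~\ref{prp.omega} below, $\calP_0$ consists of the operators $\Gamma_\omega$
generated by the forms
\begin{equation}
q_\omega[x]=\int_{-1}^1\abs{x(t)}^2d\omega(t),\qquad x(t)=\sum_{n=0}^\infty x_nt^n,
\label{a3}
\end{equation}
on the domain $D_\omega=\{x\in\ell^2:q_\omega[x]<\infty\}$. Here $\omega$ is any locally
finite measure on $(-1,1)$ for which $D_\omega$ is dense. By Hamburger's theorem, finite
measures $\omega$ give all positive semi-definite Hankel matrices with $\alpha_n\to0$,
through $\alpha_n=\int t^nd\omega(t)$.

The class $\calP_0$ also contains the positive integral Hankel operators in $L^2(\bbR_+)$
studied in \cite{PT1}. These have kernels $h(u+v)$, where $h$ is the Laplace transform of a
measure $\mu$ on $(0,\infty)$, finite for all $u>0$. The form of such an operator is the
squared $L^2(\mu)$ norm of the Laplace transform, on the maximal domain. The Laguerre
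functions $\sqrt2e^{-u}L_n(2u)$ have Laplace transforms
$\sqrt2(\lambda-1)^n(\lambda+1)^{-n-1}$. In this basis the form therefore becomes
\eqref{a3}, where $\omega$ is the image of $2(1+\lambda)^{-2}d\mu(\lambda)$ under
$t=(\lambda-1)/(\lambda+1)$.

\subsection{Main results}

G\'erard and Grellier \cite{GG,GGAst} discovered that a compact Hankel operator is
determined by spectral data of the pair $\Gamma$, $\Gamma_1$. G\'erard and Pushnitski
\cite{GP} then showed that the spectral shift function (SSF) of the pair $\Gamma^2$,
$\Gamma_1^2$ maps the \emph{bounded doubly positive} operators homeomorphically onto the
compactly supported measurable functions $[0,\infty)\to[0,1]$. They asked how to extend this
to unbounded operators, in which topologies, and how to dispense with double positivity.

The closest later results are the following. G\'erard, Pushnitski and Treil \cite{GPT} treat
bounded Hankel operators, self-adjoint or not, for which the moduli of $\Gamma$ and
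$\Gamma_1$ have simple spectra on $(\Ker\Gamma)^\perp$. Their spectral map is injective but
in general not surjective. They point out that no transparent form of the spectral data is
known when absolutely continuous spectrum and multiplicity occur together. They also study
the self-adjoint case, and we claim no novelty for existence or uniqueness within their
class. Liang and Treil \cite{LT1,LT2} reduce the general bounded problem, with abstract
operator data, to the asymptotic stability of a contraction, which they verify in the
compact case. Pushnitski and Treil \cite{PT2} obtain a continuous bijection, with a spectral
datum different from ours, for possibly unbounded positive integral operators such that
$\int d\mu<\infty$ or $\int\lambda^{-2}d\mu<\infty$. In terms of $\omega$, this means
$$
\int(1-t)^{-2}d\omega(t)<\infty\quad\text{ or }\quad\int(1+t)^{-2}d\omega(t)<\infty.
$$
Either condition forces the non-zero spectrum to be simple. In particular, the Carleman
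operator, for which $d\omega=dt$, is outside the scope of \cite{GP,GPT,PT2}.

Here we solve the inverse problem in the whole of $\calP_0$ and in the whole of $\calP_1$.
The data are two measures on $\bbR$. The first one is
$$
\rho_\Gamma(\delta)=(\chi_\delta(\Gamma)e_0,e_0).
$$
If $e_0\in\Dom\Gamma$, the second one is
$\nu_\Gamma(\delta)=(\chi_\delta(\Gamma_1)\alpha,\alpha)$, where $\alpha=\Gamma e_0$.
In general, $\Gamma(\Gamma_1+i)^{-1}$ is bounded by the closed graph theorem. Hence there is
a unique $\beta\in\ell^2$ with
\begin{equation}
(\Gamma x,e_0)=((\Gamma_1+i)x,\beta),\qquad x\in\Dom\Gamma,
\label{a4}
\end{equation}
and we set
\begin{equation}
d\nu_\Gamma(s)=(1+s^2)\,d\sigma(s),\qquad
\sigma(\delta)=(\chi_\delta(\Gamma_1)\beta,\beta).
\label{a5}
\end{equation}
For $e_0\in\Dom\Gamma$ we have $\beta=(\Gamma_1-i)^{-1}\alpha$, so the two definitions
agree.

\begin{definition}
Let $\calR$ be the set of Borel probability measures on $\bbR$. Let $\calN$ be the set of
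positive Borel measures $\nu$ on $\bbR$ with $\int(1+s^2)^{-1}d\nu(s)<\infty$.
\end{definition}

\begin{theorem}\label{thm.main}
The maps
\begin{equation}
\calP_0\ni\Gamma\mapsto\nu_\Gamma\in\calN
\qquad\text{and}\qquad
\calP_1\ni\Gamma\mapsto\rho_\Gamma\in\calR
\label{a6}
\end{equation}
are bijections.
\end{theorem}

The natural subclasses of $\calP_0$ can be read off from $\nu=\nu_\Gamma$
(Theorem~\ref{thm.dict}):
\begin{align*}
\Gamma\text{ is bounded}&\iff\supp\nu\text{ is compact},\\
\Gamma\text{ has a matrix with }\alpha\in\ell^2&\iff\nu(\bbR)<\infty,\\
\Gamma\text{ has a matrix with }\alpha_n\to0&\iff\textstyle\int(1+\abs{s})^{-1}d\nu(s)<\infty,\\
\Gamma\text{ is doubly positive}&\iff\supp\nu\subset[0,\infty).
\end{align*}
So the operators of \cite{GP} correspond to the measures with compact support in
$[0,\infty)$.

We give $\calP_0$ and $\calP_1$ the strong resolvent topology. On $\calR$ we use weak
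convergence, that is, convergence against bounded continuous functions. On $\calN$ we use
weak convergence of the finite measures $(1+s^2)^{-1}d\nu(s)$. All these topologies are
metrizable.

\begin{theorem}\label{thm.main2}
Both maps \eqref{a6} are homeomorphisms.
\end{theorem}

To return to the language of \cite{GP}, let $\Xi$ be the set of measurable functions
$\xi:(0,\infty)\to[0,1]$ with $\int(1+\lambda)^{-1}\xi(\lambda)d\lambda<\infty$. We equip it
with weak convergence of the measures $(1+\lambda)^{-1}\xi(\lambda)d\lambda$. Define
$\xi_\Gamma\in\Xi$ by
\begin{equation}
1+\int_\bbR\frac{d\nu_\Gamma(s)}{s^2-z}
=\exp\left(\int_0^\infty\frac{\xi_\Gamma(\lambda)}{\lambda-z}d\lambda\right),
\qquad z\notin[0,\infty);
\label{a7}
\end{equation}
see the Appendix. For bounded $\Gamma$ the left side is the perturbation determinant of the
pair $\Gamma^2$, $\Gamma_1^2$, and $\xi_\Gamma$ is the SSF used in \cite{GP}. The following
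statement answers the question about unbounded operators asked there.

\begin{corollary}\label{cr.ssf}
The map $\Gamma\mapsto\xi_\Gamma$ is a homeomorphism of $\calP_0\cap\calP_1$ onto $\Xi$.
\end{corollary}

For a general $\Gamma\in\calP_0$, the SSF determines exactly the image of $\nu_\Gamma$ under
$s\mapsto\abs{s}$. The additional spectral variable anticipated in \cite{GP} is the way this
mass is shared between $s$ and $-s$. By Theorem~\ref{thm.main}, every way of sharing occurs
exactly once. It also controls the spectral multiplicity, as we now explain.

For a measure $\mu$ on $\bbR$, define measures $\mu_\pm$ on $(0,\infty)$ by
$\mu_\pm(\delta)=\mu(\pm\delta)$, and let $M_\mu$ be multiplication by the variable in
$L^2(\mu)$. We write $\nu_+\wedge\nu_-$ for the largest measure majorised by both $\nu_+$
and $\nu_-$.

\begin{theorem}\label{thm.iso}
\begin{enumerate}[\rm (i)]
\item
Let $\Gamma\in\calP_0$ and $\nu=\nu_\Gamma$. Then $\rho=\rho_\Gamma$ is the unique measure
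on $[0,\infty)$ with
\begin{equation}
\int\frac{t^2\,d\rho(s)}{s^2+t^2}=\left(1+\int\frac{d\nu(s)}{s^2+t^2}\right)^{-1},
\qquad t>0.
\label{a8}
\end{equation}
The restriction of $\Gamma$ to $(\Ker\Gamma)^\perp$ is unitarily equivalent to
$$
M_{\rho_+}\oplus M_{\nu_+\wedge\nu_-}.
$$
The kernel of $\Gamma$ is trivial if $\nu(\{0\})=0$ and $\int s^{-2}d\nu(s)=\infty$, and is
infinite dimensional otherwise.
\item
A self-adjoint operator $G\geq0$ in a separable Hilbert space, bounded or not, is unitarily
equivalent to a Hankel operator if and only if the following hold: zero lies in the spectrum
of $G$; the kernel of $G$ is trivial or infinite dimensional; and on $(\Ker G)^\perp$ the
absolutely continuous spectrum has multiplicity at most two and the singular spectrum is
simple.
\end{enumerate}
\end{theorem}

For bounded $G$, part (ii) is due to Megretskii, Peller and Treil \cite{MPT}. Part (i) and
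Theorem~\ref{thm.main} together parametrise all Hankel operators unitarily equivalent to a
given $G\geq0$; see Section~\ref{sec.f2}. Describing these isospectral sets was the
motivating problem of \cite{GP}.

\begin{remark*}
Pushnitski \cite{P} compares the operators of \cite{PT2} with Schr\"odinger operators on a
half-line, and general positive Hankel operators with Schr\"odinger operators on the whole
line. In this comparison, Theorem~\ref{thm.main} solves the whole-line problem.
\end{remark*}

Two cases are not covered here. One is that of self-adjoint Hankel operators for which
neither $\Gamma$ nor $\Gamma_1$ is semi-definite. The other is that of the closable Hankel
forms with rapidly growing entries found by Berg and Szwarc \cite{BS}. By
Proposition~\ref{prp.omega}, the operators of those forms do not satisfy \eqref{a1}.

\subsection{Some ideas of the proof of Theorem~\ref{thm.main}}

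For $\Gamma\geq0$, the operators $\Gamma^2$ and $\Gamma_1^2$ may have multiple spectrum on
$(\Ker\Gamma)^\perp$, but $\Gamma_1$ itself never does: $\beta$ is a generating element.
Hence $\nu_\Gamma$ determines $\Gamma_1$ up to unitary equivalence. It then determines
$\Gamma$ through \eqref{a2}, and the backward shift through $S^*\Gamma=\Gamma_1$. This gives
injectivity.

For surjectivity we follow the realisation scheme of \cite{MPT}, also used in
\cite{GP,LT1,GPT}. From the data we build a self-adjoint operator $A$ and an isometry $V$
with $AV=V^*A$, and we must show that the unitary part of $V$ plays no role. For bounded
$A\geq0$, the argument of \cite{MPT} uses a relation $(V^*)^nA^{1/2}=A^{1/2}T^n$, where $T$
is a self-adjoint contraction with $T^n\to0$ strongly. When $A^{1/2}$ is unbounded, this
relation no longer gives strong convergence of $(V^*)^n$.

Our substitute is Theorem~\ref{thm.wold}: under either positivity condition, the Wold
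decomposition of $V$ reduces $A$. A statement of this shape was used in \cite{GP2} for the
cubic Szeg\H{o} equation, in a setting where the unitary part has singular spectrum. Here
the difficulty lies in the absolutely continuous part. We compare the resolvents of $V$ and
$T$ to show that $\Dom A$ meets the unitary part trivially, and then eliminate that part by
an $H^\infty$ argument. The same theorem, applied in an ultrapower of $\ell^2$, gives the
compactness statement behind Theorem~\ref{thm.main2}.

\subsection{Some notation}

Inner products are linear in the first argument, and $\chi_\delta$ is the indicator of a
Borel set $\delta$. Subspaces are closed, and equalities between unbounded operators include
equality of domains. We identify $x\in\ell^2$ with the function $x(z)=\sum x_nz^n$ in the
Hardy space $H^2$. A vector $x$ \emph{generates} a subspace for a self-adjoint operator $A$
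if that subspace is the closure of $\{f(A)x:f\text{ bounded Borel}\}$. Finally, $\mu\sim\mu'$
means that two measures have the same null sets.

\section{Operators with a single positivity condition}\label{sec.b}

\subsection{Description in terms of measures}

The contraction in the next lemma goes back to \cite{MPT}, where it is obtained from the
Heinz inequality.

\begin{lemma}\label{lma.T}
Let $V$ be an isometry and $A\geq0$ a self-adjoint operator with $V^*A\subset AV$. Then $V$
preserves $\Dom A^{1/2}$, and there is a self-adjoint contraction $T$ in
$\overline{\Ran A}$ such that
$$
A^{1/2}Vx=TA^{1/2}x,\qquad x\in\Dom A^{1/2}.
$$
\end{lemma}

\begin{proof}
For $x\in\Dom A$ the sequence $c_n=\norm{A^{1/2}V^nx}^2=(Ax,V^{2n}x)$ is bounded. It is also
convex, because
$$
c_n=(A^{1/2}V^{n-1}x,A^{1/2}V^{n+1}x)\leq\tfrac12(c_{n-1}+c_{n+1}),\qquad n\geq1.
$$
A bounded convex sequence is non-increasing, so $c_1\leq c_0$. Thus
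$A^{1/2}x\mapsto A^{1/2}Vx$ extends to a contraction $T$ in $\overline{\Ran A}$. It is
symmetric, since $(AVx,y)=(Ax,Vy)$ for $x,y\in\Dom A$. The identity extends to
$\Dom A^{1/2}$ because $\Dom A$ is a core for $A^{1/2}$.
\end{proof}

\begin{proposition}\label{prp.omega}
The map $\omega\mapsto\Gamma_\omega$ is a bijection from the set of locally finite measures
on $(-1,1)$ with dense $D_\omega$ onto $\calP_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Gamma_\omega\in\calP_0$.}
The form $q_\omega$ is closed by Fatou's lemma. Since $\omega$ is finite near zero,
$x\in D_\omega$ if and only if $Sx\in D_\omega$. Also $q_\omega[Sx,y]=q_\omega[x,Sy]$, which
gives $S^*\Gamma_\omega\subset\Gamma_\omega S$.

Suppose that $Sx\in\Dom\Gamma_\omega$. Then $y\mapsto q_\omega[x,y]$ is $\ell^2$-bounded on
$SD_\omega=\{y\in D_\omega:y_0=0\}$. Fix $u\in D_\omega$ with $u_0=1$. Writing
$y=y_0u+(y-y_0u)$, we see that this functional is bounded on all of $D_\omega$. Hence
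$x\in\Dom\Gamma_\omega$, and \eqref{a1} holds.

For $x\in D_\omega$, the moments $q_\omega[S^nx,x]$ determine $\abs{x}^2d\omega$. As
$D_\omega$ is dense, its elements have no common zero, so $\Gamma_\omega$ determines
$\omega$.

\emph{Step 2: construction of $\omega$.}
Let $\Gamma\in\calP_0$ and $D=\Dom\Gamma^{1/2}$, and take $T$ from Lemma~\ref{lma.T}. The
Ces\`aro means of $(\pm S)^n$ tend strongly to zero, and those of $(\pm T)^n$ tend to
$\chi_{\{\pm1\}}(T)$. Since $\Gamma^{1/2}$ is closed, $\pm1$ are not eigenvalues of $T$.
Approximating $\varphi\in H^\infty$ by $\varphi(rz)$ as $r\to1$, we obtain
$$
\varphi x\in D,\qquad\Gamma^{1/2}(\varphi x)=\varphi(T)\Gamma^{1/2}x,\qquad x\in D.
$$
Let $\sigma_x$ be the spectral measure of $T$ at $\Gamma^{1/2}x$; it lives on $(-1,1)$. For
$x,y\in D$ choose an outer $\psi\in H^\infty$ with $\psi x$ and $\psi y$ bounded. The
equality $(\psi y)x=(\psi x)y$ gives $\abs{y}^2d\sigma_x=\abs{x}^2d\sigma_y$. So the measures
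$\abs{y}^{-2}d\sigma_y$ on the open sets $\{y\neq0\}$ are compatible, and these sets cover
$(-1,1)$. They define a locally finite $\omega$ with $d\sigma_x=\abs{x}^2d\omega$. Thus
$D\subset D_\omega$ and $\norm{\Gamma^{1/2}x}^2=q_\omega[x]$ on $D$.

\emph{Step 3: $D=D_\omega$.}
Let $f=\lambda(\Gamma+\lambda)^{-1}e_0$ with $\lambda>0$. For $n\geq0$,
$$
(S^nf,f)+\lambda^{-1}\int t^n\abs{f(t)}^2d\omega(t)=(S^nf,e_0)=\delta_{n0}f(0).
$$
Comparing Fourier coefficients, we find that for a.e.\ $\zeta\in\bbT$,
$$
\abs{f(\zeta)}^2+\lambda^{-1}\int\frac{1-t^2}{\abs{\zeta-t}^2}\abs{f(t)}^2d\omega(t)
=f(0)\leq1.
$$
So $\abs{f}\leq1$, while $f\to1$ in $H^2$ as $\lambda\to\infty$. If $x\in D_\omega$ is
bounded, then $xf\in D$, and $xf\to x$ both in $H^2$ and in $L^2(\omega)$ by dominated
convergence. Hence $x\in D$. A general $x\in D_\omega$ is the limit, in the same sense, of
the bounded functions $\psi_kx$, where $\psi_k$ is outer, $\psi_k(0)>0$ and
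$\abs{\psi_k}=\min(1,k/\abs{x})$ on $\bbT$.
\end{proof}

\begin{remark*}
Steps 2 and 3 use only the inclusion $S^*\Gamma\subset\Gamma S$. For positive self-adjoint
operators this inclusion therefore implies \eqref{a1} with equality of domains. For finite
$\omega$, finitely supported sequences form a core for $q_\omega$ \cite{Ya,BS}, so
$\Gamma_\omega$ is the operator usually associated with the matrix $\{\alpha_{n+m}\}$.
\end{remark*}

\subsection{Generating elements}

\begin{definition}
A \emph{triple} $(A,B,e)$ in a Hilbert space consists of a unit vector $e$ and self-adjoint
operators $A$, $B$ with a common domain, on which
\begin{equation}
\norm{Bx}^2=\norm{Ax}^2-\abs{(Ax,e)}^2.
\label{b1}
\end{equation}
It is \emph{minimal} if no proper subspace containing $e$ reduces both $A$ and $B$.
\end{definition}

We define $\rho$, $\beta$ and $\nu$ for a triple as we did for $(\Gamma,\Gamma_1,e_0)$.
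Since $\Ker A\subset\Ker B$, the subspaces
$$
\calH=\overline{\Ran A},\qquad\calM=\calH+\bbC e
$$
reduce both operators, and $A=B=0$ on $\calH^\perp$. For $t>0$ put
$$
\kappa(t)=\int\frac{t^2\,d\rho(s)}{s^2+t^2}\in(0,1],\qquad
\gamma_t=A(A^2+t^2)^{-1}e,\qquad\gamma=\gamma_1.
$$

\begin{lemma}\label{lma.rank}
Every triple satisfies \eqref{a8}, as well as
\begin{gather}
\beta=\kappa(1)^{-1}(B+i)\gamma,
\label{b2}\\
(B^2+1)^{-1}=(A^2+1)^{-1}+\kappa(1)^{-1}(\cdot,\gamma)\gamma.
\label{b3}
\end{gather}
In particular, a subspace containing $\gamma$ reduces $\abs{A}$ if and only if it reduces
$\abs{B}$.
\end{lemma}

\begin{proof}
On the common domain, set $l(x)=(Ax,e)$ and
$$
a_t[x,y]=(Ax,Ay)+t^2(x,y),\qquad b_t[x,y]=(Bx,By)+t^2(x,y).
$$
Then $a_t[x,y]=b_t[x,y]+l(x)\overline{l(y)}$. Directly from the definitions,
$a_t[x,\gamma_t]=l(x)$ and $l(\gamma_t)=1-\kappa(t)$. Hence
\begin{equation}
b_t[x,\gamma_t]=\kappa(t)\,l(x).
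\label{b4}
\end{equation}
Since $b_1[x,y]=((B+i)x,(B+i)y)$, this gives \eqref{b2}.

By \eqref{b4}, the squared norm of $l$ with respect to $b_t$ is
$l(\gamma_t)/\kappa(t)=\kappa(t)^{-1}-1$. By \eqref{a4} and \eqref{a5}, it also equals
$\int(s^2+t^2)^{-1}d\nu(s)$. This proves \eqref{a8}.

Finally, let $u=(A^2+1)^{-1}y$. Then $l(u)=(y,\gamma)$, and by \eqref{b4},
$$
(x,y)=a_1[x,u]=b_1\bigl[x,\,u+\kappa(1)^{-1}(y,\gamma)\gamma\bigr]
$$
for all $x\in\Dom B$. This is \eqref{b3}.
\end{proof}

The next theorem generalises the simplicity theorem of \cite[Section 2]{GP}.

\begin{theorem}\label{thm.cyc}
Let $\Gamma$ be a self-adjoint Hankel operator, $\calH=\overline{\Ran\Gamma}$ and
$\calM=\calH+\bbC e_0$.
\begin{enumerate}[\rm (i)]
\item
The subspace $\calM$ is $S^*$-invariant, and the restriction of $(\Gamma,\Gamma_1,e_0)$ to
$\calM$ is a minimal triple. We call it \emph{the triple of $\Gamma$}.
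\item
If $\Gamma\in\calP_0$, then $\beta$ generates $\calH$ for $\Gamma_1$.
\item
If $\Gamma\in\calP_1$, then $e_0$ generates $\calM$ for $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{a1} and $S^*e_0=0$, both $\calH$ and $\calM$ are $S^*$-invariant. Let
$L\ni e_0$ reduce $\Gamma$ and $\Gamma_1$. Then $L^\perp\cap\calH$ is the closure of the set
of vectors $\Gamma x$ with $x\in L^\perp\cap\Dom\Gamma$. For such $x$ we have
$S^*\Gamma x=\Gamma_1x\in L^\perp\cap\calH$. So $L^\perp\cap\calH$ is $S^*$-invariant and
orthogonal to $e_0$, and hence it is zero. Since $L$ reduces $\Gamma$, it follows that
$L\supset\calH$, and so $L\supset\calM$.

(ii) Let $L$ be the subspace generated by $\beta$ for $\Gamma_1$. By \eqref{b2} it is also
generated by $\gamma\in\calH$, so $L\subset\calH$. By Lemma~\ref{lma.rank}, $L$ reduces
$\abs{\Gamma}=\Gamma$. Let $u$ be the projection of $e_0$ onto $L^\perp$. Then
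$\Gamma(\Gamma^2+1)^{-1}u$ is the projection of $\gamma$ onto $L^\perp$, which is zero. Hence
$u\in\Ker\Gamma$, and $L\oplus\bbC u$ contains $e_0$ and reduces both operators. By (i) it
contains $\calH$. As $u\perp\calH$, we get $L=\calH$.

(iii) The subspace generated by $e_0$ for $\Gamma$ lies in $\calM$ and contains $\gamma$. By
Lemma~\ref{lma.rank} it reduces $\abs{\Gamma_1}=\Gamma_1$, so by (i) it equals $\calM$.
\end{proof}

\subsection{The Wold decomposition}

Let $V$ be an isometry in a Hilbert space $K$ with $\Ker V^*=\bbC e$, $\norm{e}=1$. Its Wold
decomposition is $K=K_\rs\oplus K_\ru$, where $K_\rs=\clos\Span\{V^ne:n\geq0\}$. Both
summands reduce $V$. The restriction to $K_\rs$ is a copy of $S$, and $U=V|_{K_\ru}$ is
unitary.

\begin{theorem}\label{thm.wold}
Let $V$ be as above and let $A$ be a self-adjoint operator in $K$ with $AV=V^*A$. If
$A\geq0$ or $V^*A\geq0$, then $K_\rs$ reduces $A$.
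\end{theorem}

\begin{proof}
In Steps 1--3 we assume that $A\geq0$. We replace $K$ by the smallest subspace that contains
$e$ and reduces both $V$ and $A$. Then $K$ is separable, and
\begin{equation}
\text{no non-zero subspace of $K_\ru$ reduces both $V$ and $A$.}
\label{b5}
\end{equation}
We must show that $K_\ru=\{0\}$.

\emph{Step 1: $U$ is absolutely continuous.}
For polynomials $\varphi$ we have
\begin{equation}
\varphi(V)x\in\Dom A,\qquad A\varphi(V)x=\varphi(V^*)Ax,\qquad x\in\Dom A.
\label{b6}
\end{equation}
By von Neumann's inequality and the closedness of $A$, this extends to all $\varphi$ in the
disc algebra.

Let $F\subset\bbT$ be a compact set of Lebesgue measure zero, symmetric under complex
conjugation. By Fatou's theorem \cite[Chapter 6]{Hoffman}, there is $\varphi$ in the disc
algebra with $\varphi=1$ on $F$ and $\abs{\varphi}<1$ on the rest of the closed disc.
Replacing it by $\varphi(z)\overline{\varphi(\bar z)}$, we may assume that
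$\varphi(V^*)=\varphi(V)^*$. The powers $\varphi(V)^n$ converge strongly to the projection
$E=0\oplus\chi_F(U)$, and their adjoints converge weakly to $E$. The graph of $A$ is weakly
closed, so \eqref{b6} gives $EA\subset AE$. By \eqref{b5}, $E=0$. By regularity of the
spectral measure, $U$ is absolutely continuous.

We may therefore identify $K_\rs$ with $H^2$, so that $e=1$, and $K_\ru$ with a subspace of
$L^2(\bbT;\ell^2)$, in such a way that $V$ multiplies both components of $x=(x_\rs,x_\ru)$
by the variable. For $\varphi\in H^\infty$ let $\varphi(V)$ be multiplication by $\varphi$.
It is the strong limit of $\varphi(rV)$ as $r\to1$, and
$\norm{A\varphi(rV)x}\leq\norm{\varphi}_\infty\norm{Ax}$ by \eqref{b6}. Consequently
\begin{equation}
\varphi(V)\Dom A\subset\Dom A,\qquad\varphi\in H^\infty.
\label{b7}
\end{equation}

\emph{Step 2: $K_\ru\cap\Dom A=\{0\}$.}
The space $N=K_\ru\cap\Dom A$ is complete in the graph norm of $A$, and $V$ is a contraction
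in this norm. Since $Vx\in\Dom A$ if and only if $x\in\Dom A$, the operator $V$ maps $N$
bijectively onto $N$. By the open mapping theorem, there is $r>0$ such that $V-z$ is
invertible on $N$ for $\abs{z}<r$. It is also invertible on $N$ for $\abs{z}>1$.

Let $v\in N$ and $y\in\Dom A$, and take $T$ from Lemma~\ref{lma.T}. For the above values of
$z$ we have $(U-z)^{-1}v\in N$, and so $(T-z)A^{1/2}(U-z)^{-1}v=A^{1/2}v$. If in addition
$z\notin\bbR$, it follows that
\begin{equation}
((U-z)^{-1}v,Ay)=((T-z)^{-1}A^{1/2}v,A^{1/2}y).
\label{b8}
\end{equation}
Both sides are analytic in $\bbC\setminus(\bbT\cup[-1,1])$. They agree on an open subset of
each of the three components of this set, and hence on the whole set.

The left side of \eqref{b8} is the Cauchy transform of an absolutely continuous complex
measure on $\bbT$. The right side is the Cauchy transform of a complex measure on $[-1,1]$.
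A compactly supported measure in the plane is determined by the values of its Cauchy
transform off a set of zero area \cite[Chapter II]{Garnett}. So the two measures coincide.
They are mutually singular, and hence both vanish. The total mass of the first one is
$(v,Ay)$, so $(v,Ay)=0$ for all $y\in\Dom A$, that is, $Av=0$.

Thus $N=K_\ru\cap\Ker A$. This is a subspace which reduces $A$, and it reduces $V$ because
$UN=N$. By \eqref{b5}, $N=\{0\}$.

\emph{Step 3: $K_\ru=\{0\}$.}
Let $x,y\in\Dom A$, and let $\psi$ be an outer function with
$\abs{\psi}=(1+\abs{x_\rs}+\abs{y_\rs})^{-1}$ on $\bbT$. Then $\psi x_\rs$ and $\psi y_\rs$
belong to $H^\infty$. By \eqref{b7}, the vector
$$
(\psi y_\rs)(V)\,x-(\psi x_\rs)(V)\,y
$$
lies in $\Dom A$. Its component in $K_\rs$ is zero, so by Step 2 the vector itself is zero.
Therefore
$$
y_\rs(\zeta)\,x_\ru(\zeta)=x_\rs(\zeta)\,y_\ru(\zeta)\quad\text{for a.e.\ }\zeta\in\bbT.
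$$
Now let $y\in\Dom A$ tend to $e=(1,0)$ in $K$. Both sides converge in $L^1(\bbT;\ell^2)$, and
we obtain $x_\ru=0$. Since $\Dom A$ is dense, $K_\ru=\{0\}$.

\emph{Step 4: the case $V^*A\geq0$.}
The operator $B=V^*A$ is self-adjoint on $\Dom A$ and satisfies $BV=V^*B$. By the case
already proved, $K_\rs$ reduces $B$. In particular, the projections onto $K_\rs$ and $K_\ru$
preserve $\Dom A$. If $v\in K_\ru\cap\Dom A$, then $v=Vw$ with $w\in K_\ru\cap\Dom A$, and so
$Av=Bw\in K_\ru$. Such $v$ are dense in $K_\ru$. By the symmetry of $A$, it follows that $A$
also maps $K_\rs\cap\Dom A$ into $K_\rs$.
\end{proof}

\section{Direct spectral problem}\label{sec.c}

In this section $\Gamma=\Gamma_\omega\in\calP_0$, and we drop the subscript $\Gamma$ from
$\rho$, $\nu$ and $\xi$.

\subsection{Trace formulas and subclasses}

For bounded doubly positive operators, the two trace formulas below are those of \cite{GP}.

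\begin{theorem}\label{thm.dict}
\begin{enumerate}[\rm (i)]
\item
The operator $\Gamma$ is doubly positive if and only if $\supp\nu\subset[0,\infty)$. It is
bounded if and only if $\nu$, or equivalently $\xi$, has compact support.
\item
With the convention that $\norm{\Gamma e_0}=\infty$ for $e_0\notin\Dom\Gamma$, we have
$$
\norm{\Gamma e_0}^2=\nu(\bbR)=\int_0^\infty\xi(\lambda)d\lambda.
$$
\item
We have $\omega((-1,1))=\frac2\pi\int_0^\infty(1-\kappa(t))dt$. This quantity is finite if
and only if $\int(1+\abs{s})^{-1}d\nu(s)<\infty$, and if and only if
$\int(1+\sqrt\lambda)^{-1}\xi(\lambda)d\lambda<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm.cyc}(ii), $\Gamma_1$ is unitarily equivalent to the orthogonal sum of
$M_\nu$ and a zero operator. Also, $\Gamma$ and $\Gamma_1$ have the same domain, so they are
bounded simultaneously. This gives the claims about $\nu$. Compactness of the support of
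$\nu$, or of $\xi$, means that the corresponding integral in \eqref{a7} extends analytically
to $z=\infty$ with value zero. These two properties are equivalent.

(ii) By \eqref{a7} and \eqref{a8},
\begin{equation}
\begin{gathered}
1-\kappa(t)=\int\frac{s^2d\rho(s)}{s^2+t^2},\qquad
\frac1{\kappa(t)}-1=\int\frac{d\nu(s)}{s^2+t^2},\\
-\log\kappa(t)=\int\frac{\xi(\lambda)d\lambda}{\lambda+t^2}.
\end{gathered}
\label{c1}
\end{equation}
As $t\to\infty$ we have $\kappa(t)\to1$, so the three quantities are asymptotically
equivalent. Multiply them by $t^2$ and use monotone convergence.

(iii) The mass of $\omega$ is $q_\omega[e_0]=\int s\,d\rho(s)$. The formula follows by
integrating the first identity in \eqref{c1} over $t$. For $t\geq1$ we have
$\kappa(1)\leq\kappa(t)\leq1$, so the three quantities in \eqref{c1} are comparable. It
remains to note that $\int_1^\infty(s^2+t^2)^{-1}dt$ is comparable to $(1+\abs{s})^{-1}$.
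\end{proof}

\subsection{The kernel of $\Gamma$}

The following criterion is known for bounded operators \cite{MPT,GG,GP}. We check that it
persists.

\begin{theorem}\label{thm.ker}
The kernel of $\Gamma$ is trivial or infinite dimensional, and the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\Ker\Gamma=\{0\}$;
\item $\rho(\{0\})=0$ and $\int s^{-2}d\rho(s)=\infty$;
\item $\int s^{-2}d\nu(s)=\infty$ and $\nu(\{0\})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel is $S$-invariant and $S$ has no eigenvalues, which gives the first claim.
Condition (b) says that $e_0\in\overline{\Ran\Gamma}\setminus\Ran\Gamma$. If (a) holds, then
$\Ran\Gamma$ is dense. Moreover $e_0=\Gamma x$ is impossible, as it would give $\Gamma Sx=0$.
So (a) implies (b).

Suppose that $\Ker\Gamma\neq\{0\}$ and $e_0\perp\Ker\Gamma$. Take a non-zero
$y\in\Ker\Gamma$ whose first non-zero entry has the smallest possible index. Then $y=Sx$ with
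$x\in\Dom\Gamma$, $\Gamma x\neq0$ and $S^*\Gamma x=0$. Hence $e_0\in\Ran\Gamma$. So (b)
implies (a).

Finally, compute the limits of $\kappa(t)$ and $t^2/\kappa(t)$ as $t\to0$ from the two sides
of \eqref{a8}. This gives
$$
\rho(\{0\})=\left(1+\int s^{-2}d\nu(s)\right)^{-1},\qquad
\left(\int s^{-2}d\rho(s)\right)^{-1}=\nu(\{0\}),
$$
so (b) is equivalent to (c).
\end{proof}

\subsection{The multiplicity of the spectrum}

\begin{theorem}\label{thm.mult}
The operator $\Gamma|_\calH$ is unitarily equivalent to
$M_{\rho_+}\oplus M_{\nu_+\wedge\nu_-}$. The measures $\rho_+$ and $m=\nu_++\nu_-$ have
equivalent absolutely continuous parts and mutually singular singular parts.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.cyc}(ii), we may identify $\calH$ with $L^2(\nu)$ so that
$\Gamma_1=M_\nu$ and $\beta(s)=(s-i)^{-1}$. Then $\gamma(s)=\kappa(1)(1+s^2)^{-1}$ by
\eqref{b2}. So the subspace $\calC$ generated by $\gamma$ for $\abs{\Gamma_1}$ consists of
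the even functions. By Lemma~\ref{lma.rank}, $\gamma$ generates the same subspace for
$\Gamma$, and $\Gamma=\abs{\Gamma_1}$ on $\calH\ominus\calC$.

The spectral measure of $\Gamma$ at $\gamma$ is $s^2(1+s^2)^{-2}d\rho(s)\sim\rho_+$. Hence
$\Gamma|_\calC$ is unitarily equivalent to $M_{\rho_+}$. The spectral measure of
$\abs{\Gamma_1}$ at $\gamma$ is equivalent to $m$ on $(0,\infty)$. So the second claim is the
Aronszajn--Donoghue theorem (see the Appendix) for the rank one perturbation \eqref{b3}.

Let $w_\pm=d\nu_\pm/dm$, so that $w_++w_-=1$. The space $\calH\ominus\calC$ consists of the
functions $x\in L^2(\nu)$ which vanish at $0$ and satisfy
$$
w_+(s)x(s)+w_-(s)x(-s)=0\quad\text{for $m$-a.e.\ }s>0.
$$
The formulas $x(s)=w_-(s)y(s)$ and $x(-s)=-w_+(s)y(s)$ define a unitary map $y\mapsto x$ from
$L^2(w_+w_-\,dm)$ onto this space. It carries multiplication by $s$ to $\abs{\Gamma_1}$.
Finally, $w_+w_-\,dm\sim\min(w_+,w_-)\,dm=\nu_+\wedge\nu_-$.
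\end{proof}

A finite measure on $[0,\infty)$ is determined by the left side of \eqref{a8}; see the
Appendix. Thus Lemma~\ref{lma.rank} and Theorems~\ref{thm.ker} and \ref{thm.mult} prove
Theorem~\ref{thm.iso}(i).

\section{Inverse spectral problem: uniqueness}\label{sec.d}

We first attach a model triple to each spectral datum. We will need the following estimate.
Let $A$ be self-adjoint, let $e$ be a unit vector with spectral measure $\rho$, and choose
$t$ with $\rho(\{\abs{s}>t\})\leq1/4$. Splitting $e$ by the projection $\chi_{[-t,t]}(A)$, we
get $\abs{(Ax,e)}\leq t\norm{x}+\frac12\norm{Ax}$. Therefore
\begin{equation}
\norm{Ax}\leq2\bigl(\norm{Ax}^2-\abs{(Ax,e)}^2\bigr)^{1/2}+2t\norm{x},\qquad x\in\Dom A.
\label{d1}
\end{equation}

\emph{The model for $\rho\in\calR$.}
In $L^2(\rho)$ let $A=M_\rho$ and $e=1$. By \eqref{d1}, the non-negative form on the right
side of \eqref{b1} is closed on $\Dom A$. So there is a unique self-adjoint $B\geq0$ with
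$\Dom B=\Dom A$ satisfying \eqref{b1}. The triple $(A,B,e)$ is minimal, since $e$ generates
the whole space for $A$.

\emph{The model for $\nu\in\calN$.}
In $L^2(\nu)$ let $B=M_\nu$, $\beta(s)=(s-i)^{-1}$ and
$$
l(x)=\int x\,d\nu=((B+i)x,\beta),\qquad x\in\Dom B.
$$
The form $\norm{Bx}^2+\abs{l(x)}^2$ is closed on $\Dom B$. It therefore equals
$\norm{Ax}^2$ for a unique self-adjoint $A\geq0$ with $\Dom A=\Dom B$. If $Ax=0$, then $x$ is
supported at the origin and $l(x)=0$, so $x=0$. Since $\abs{l(x)}\leq\norm{Ax}$, there is a
unique $p\in L^2(\nu)$ with $l(x)=(Ax,p)$, and $\norm{p}\leq1$.

If $\norm{p}=1$, put $e=p$. Otherwise extend $A$ and $B$ by zero to $L^2(\nu)\oplus\bbC$ and
put $e=p\oplus(1-\norm{p}^2)^{1/2}$. In both cases $(A,B,e)$ is a triple, whose vector
$\beta$ and measure $\nu$ are the given ones. This triple is minimal. Indeed, a subspace
which contains $e$ and reduces $A$ and $B$ contains $\gamma$, hence $\beta$ by \eqref{b2},
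hence all of $L^2(\nu)$.

\begin{theorem}\label{thm.uniq}
Both maps \eqref{a6} are injective.
\end{theorem}

\begin{proof}
If $\Gamma\in\calP_1$, then its triple is unitarily equivalent to the model for
$\rho_\Gamma$, by Theorem~\ref{thm.cyc}(iii) and the uniqueness of $B$.

If $\Gamma\in\calP_0$, then Theorem~\ref{thm.cyc}(ii) gives a unitary map
$\calH\to L^2(\nu_\Gamma)$ which carries $\Gamma_1$ to $B$ and $\beta$ to $(s-i)^{-1}$. By
\eqref{a4}, it carries the functional $(\Gamma x,e_0)$ to $l$. By the uniqueness of $A$ and
$p$, it carries $\Gamma|_\calH$ to $A$, and the projection of $e_0$ onto $\calH$ to $p$. So it
extends to a unitary equivalence between the triple of $\Gamma$ and the model for
$\nu_\Gamma$.

It remains to show that the triple determines the operator. Here we use the backward shift,
as in \cite{GG,GP}. Let a unitary $W:\calM\to\calM'$ carry the triple of $\Gamma$ to the
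triple of $\Gamma'$. Since
$$
S^*(\Gamma x+ce_0)=\Gamma_1x,\qquad x\in\calM\cap\Dom\Gamma,\quad c\in\bbC,
$$
and the vectors $\Gamma x+ce_0$ are dense in $\calM$, we have $WS^*=S^*W$ on $\calM$. Hence
$$
(Wx)_n=(W(S^*)^nx,We_0)=x_n,\qquad x\in\calM,\quad n\geq0.
$$
So $\calM=\calM'$ and $W=I$. Both $\Gamma$ and $\Gamma'$ vanish on $\calM^\perp$, and
therefore $\Gamma=\Gamma'$.
\end{proof}

\section{Continuity of the spectral maps and their inverses}\label{sec.e}

\begin{theorem}\label{thm.cont}
Let $j\in\{0,1\}$, let $\Gamma^{(k)}\in\calP_j$ for $k\in\bbN$, and let $\rho_k$, $\nu_k$ be
the corresponding measures.
\begin{enumerate}[\rm (i)]
\item
If $\Gamma^{(k)}\to\Gamma$ in $\calP_j$, then $\rho_k\to\rho_\Gamma$ in $\calR$ and
$\nu_k\to\nu_\Gamma$ in $\calN$.
\item
If the family $\{\rho_k\}$ is tight, then a subsequence of $\Gamma^{(k)}$ converges in the
strong resolvent sense to an element of $\calP_j$.
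\end{enumerate}
\end{theorem}

\begin{proof}
(i) For bounded continuous $f$ we have $f(\Gamma^{(k)})\to f(\Gamma)$ strongly
\cite[Theorem VIII.20]{RS}. In particular, $\rho_k\to\rho_\Gamma$.

For $x\in\Dom\Gamma$ put $x_k=(\Gamma^{(k)}-i)^{-1}(\Gamma-i)x$. Then $x_k\to x$ and
$\Gamma^{(k)}x_k\to\Gamma x$. Applying $S^*$, we get
$(\Gamma^{(k)}_1-i)x_k\to(\Gamma_1-i)x$. Hence $\Gamma_1^{(k)}\to\Gamma_1$ in the strong
resolvent sense. Next, \eqref{b2} can be written as
$$
\beta=\kappa(1)^{-1}\bigl(S^*\Gamma^2(\Gamma^2+1)^{-1}e_0+i\Gamma(\Gamma^2+1)^{-1}e_0\bigr).
$$
So the vectors $\beta$ converge in norm, and $\nu_k\to\nu_\Gamma$ by \eqref{a5}.

(ii) \emph{Step 1: a limit operator in a larger space.}
Fix a free ultrafilter $\calU$ on $\bbN$. Let $\widehat K$ be the ultrapower of $\ell^2$. This
is the Hilbert space of classes $[x_k]$ of bounded sequences of vectors $x_k\in\ell^2$, with
inner product $\lim_\calU(x_k,y_k)$. It contains $\ell^2$ as the constant sequences. Define
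$$
V[x_k]=[Sx_k],\qquad R[x_k]=[(\Gamma^{(k)}-i)^{-1}x_k].
$$
Then $V$ is an isometry with $\Ker V^*=\bbC e_0$, and $I+2iR$ is unitary. Let
$K=(\Ker R)^\perp$. By the Cayley transform, $R|_K=(A-i)^{-1}$ for a self-adjoint operator
$A$ in $K$, and $\Dom A=\Ran R$.

Call a sequence $x_k\in\Dom\Gamma^{(k)}$ \emph{tame} if both $x_k$ and $\Gamma^{(k)}x_k$ are
bounded. By the definition of $R$, the domain of $A$ consists exactly of the classes of tame
sequences, and for these
\begin{equation}
A[x_k]=P_K[\Gamma^{(k)}x_k],
\label{e1}
\end{equation}
where $P_K$ is the orthogonal projection onto $K$. For each $t>0$ the sequence
$g_k=\chi_{[-t,t]}(\Gamma^{(k)})e_0$ is tame, and
$\norm{g_k-e_0}^2=\rho_k(\{\abs{s}>t\})$. By tightness, $e_0\in K$. From now on we fix $t$
such that $\rho_k(\{\abs{s}>t\})\leq1/4$ for all $k$. Then $(g_k,e_0)\geq3/4$.

\emph{Step 2: the Hankel relation.}
If $x_k$ is tame, then so is $Sx_k$. Hence $V$ preserves $\Dom A$ and $K$.

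Now let $x\in\Dom A$ be orthogonal to $e_0$, and let $x_k$ be a tame representative.
Subtracting $(x_k,e_0)(g_k,e_0)^{-1}g_k$ changes neither the class nor the tameness. So we may
assume that $x_k=Sy_k$. Then $y_k\in\Dom\Gamma^{(k)}$, and
$\Gamma_1^{(k)}y_k=\Gamma^{(k)}x_k$ is bounded. By \eqref{a2} and \eqref{d1}, the sequence
$y_k$ is tame. Thus $V^*x\in\Dom A$.

Such $x$ are dense in $K\ominus\bbC e_0$, and $V^*e_0=0$. So $K$ reduces $V$. We have also
shown that for $y\in K$ the conditions $y\in\Dom A$ and $Vy\in\Dom A$ are equivalent. Since
$P_K$ commutes with $V^*$, formula \eqref{e1} gives $AV=V^*A$ in $K$. It also gives $A\geq0$
if $j=0$, and $V^*A\geq0$ if $j=1$.

\emph{Step 3: return to $\ell^2$.}
The shift part of $V|_K$ is the space $\ell^2$ of constant sequences. By
Theorem~\ref{thm.wold} it reduces $A$, so $\Gamma=A|_{\ell^2}$ belongs to $\calP_j$. For
$y\in\ell^2$, the equality $Ry=(\Gamma-i)^{-1}y$ in $\widehat K$ means that
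$$
\lim\nolimits_\calU\norm{(\Gamma^{(k)}-i)^{-1}y-(\Gamma-i)^{-1}y}=0.
$$
So $\Gamma$ is a cluster point of the sequence $\Gamma^{(k)}$ in the metrizable space
$\calP_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main2}]
We show that the maps \eqref{a6} are homeomorphisms onto their ranges; surjectivity is proved
independently in the next section. They are continuous by Theorem~\ref{thm.cont}(i).

Conversely, suppose that the data of $\Gamma^{(k)}\in\calP_j$ converge to the datum of
$\Gamma\in\calP_j$. For $j=1$ the family $\{\rho_k\}$ is tight, being weakly convergent. For
$j=0$, formula \eqref{a8} gives $\kappa_k(t)\to\kappa(t)$ for every $t>0$. Hence
$$
\limsup_{k\to\infty}\rho_k(\{\abs{s}>t\})\leq2(1-\kappa(t)),
$$
which tends to zero as $t\to\infty$. So $\{\rho_k\}$ is tight in this case as well.

By Theorem~\ref{thm.cont}, every subsequence of $\Gamma^{(k)}$ has a further subsequence which
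converges to an element of $\calP_j$ with the same datum as $\Gamma$. By
Theorem~\ref{thm.uniq} this element is $\Gamma$. Therefore $\Gamma^{(k)}\to\Gamma$.
\end{proof}

\section{Inverse spectral problem: surjectivity}\label{sec.f}

\subsection{Construction of the operator}

Applied to the two models of Section~\ref{sec.d}, the next theorem completes the proof of
Theorem~\ref{thm.main}.

\begin{theorem}\label{thm.surj}
Every minimal triple $(A,B,e)$ with $A\geq0$ or $B\geq0$ is unitarily equivalent to the
triple of a self-adjoint Hankel operator.
\end{theorem}

\begin{proof}
By minimality, the underlying space is $\calM=\overline{\Ran A}+\bbC e$. For $y=Ax+ce$,
relation \eqref{b1} says that $\norm{Bx}=\norm{y-(y,e)e}$. Hence the formula
\begin{equation}
X(Ax+ce)=Bx
\label{f1}
\end{equation}
defines a partial isometry $X$ in $\calM$ with kernel $\bbC e$ and range
$\overline{\Ran B}$.

Put $N=\Ker B$ and $K=\calM\oplus N\oplus N\oplus\cdots$. The operator
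$$
(x,y_1,y_2,\dots)\mapsto(Xx+y_1,y_2,y_3,\dots)
$$
maps $K$ onto $K$, annihilates $e$, and is isometric on $K\ominus\bbC e$. So it equals $V^*$
for an isometry $V$ with $\Ker V^*=\bbC e$.

Extend $A$ and $B$ by zero to self-adjoint operators $\widehat A$ and $\widehat B$ in $K$. By
\eqref{f1}, $V^*\widehat A=\widehat B$. Taking adjoints, we get $\widehat AV=\widehat B$, with
equality of domains. Theorem~\ref{thm.wold} now shows that $K_\rs$ reduces $\widehat A$. Since
$K_\rs$ reduces $V$, it also reduces $\widehat B$. Then $K_\rs\cap\calM$ contains $e$ and
reduces both $A$ and $B$. By minimality, $\calM\subset K_\rs$.

Identify $K_\rs$ with $\ell^2$ by $V^ne\mapsto e_n$. Then $\Gamma=\widehat A|_{K_\rs}$ is a
self-adjoint Hankel operator, with $\Gamma_1=\widehat B|_{K_\rs}$ and
$\overline{\Ran\Gamma}+\bbC e_0=\calM$. Its triple is $(A,B,e)$.
\end{proof}

\begin{remark*}
The proof gives an inversion formula. The map $Jx=\{(X^nx,e)\}_{n\geq0}$ is an isometry from
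$\calM$ to $\ell^2$, and $\Gamma=JAJ^*$. If $e\in\Dom A$, then $\alpha_n=(X^nAe,e)$.
\end{remark*}

\begin{proof}[Proof of Corollary~\ref{cr.ssf}]
By Theorems~\ref{thm.main}, \ref{thm.main2} and \ref{thm.dict}(i), the map
$\Gamma\mapsto\nu_\Gamma$ is a homeomorphism of $\calP_0\cap\calP_1$ onto the set of
$\nu\in\calN$ supported in $[0,\infty)$. After the change of variable $\lambda=s^2$, the
Appendix shows that \eqref{a7} maps this set homeomorphically onto $\Xi$.
\end{proof}

\subsection{Isospectral sets}\label{sec.f2}

\begin{proof}[Proof of Theorem~\ref{thm.iso}(ii)]
Let $\Gamma\in\calP_0$. By Theorem~\ref{thm.ker}, either $\Ker\Gamma$ is infinite dimensional,
or it is trivial and $\int s^{-2}d\rho=\infty$. In both cases zero lies in the spectrum. By
Theorem~\ref{thm.mult}, the multiplicity on $\calH$ is at most two. The singular parts of
$\rho_+$ and of $\nu_+\wedge\nu_-\leq m$ are mutually singular, so the singular spectrum is
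simple.

Conversely, let $G$ satisfy the stated conditions. On $(\Ker G)^\perp$ it is unitarily
equivalent to $M_\mu\oplus M_{\chi_Eds}$, where $\mu$ is a finite measure on $(0,\infty)$ and
$\chi_Eds$ is absolutely continuous with respect to $\mu$. Choose a probability measure $\rho$
on $[0,\infty)$ with $\rho_+\sim\mu$, as follows. If $\Ker G\neq\{0\}$, we require
$\rho(\{0\})>0$. Otherwise we require condition (b) of Theorem~\ref{thm.ker}, which can be met
because then $0\in\supp\mu$.

By Theorem~\ref{thm.main}, there is $\Gamma'\in\calP_1$ with $\rho_{\Gamma'}=\rho$. By
Theorem~\ref{thm.cyc}(iii), $\Gamma'\geq0$. So $\nu'=\nu_{\Gamma'}$ is supported in
$[0,\infty)$, and $\nu'_{\rm ac}\sim\mu_{\rm ac}$ by Theorem~\ref{thm.mult}. Let $\nu$ be
obtained from $\nu'$ by reflecting the part $\frac12\chi_E\nu'_{\rm ac}$ to the negative
half-line. Then $\nu_+\wedge\nu_-=\frac12\chi_E\nu'_{\rm ac}\sim\chi_Eds$.

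Take $\Gamma\in\calP_0$ with $\nu_\Gamma=\nu$. The reflection does not change the right side
of \eqref{a8}, so $\rho_\Gamma=\rho$. By Theorems~\ref{thm.ker} and \ref{thm.mult}, $\Gamma$
is unitarily equivalent to $G$.
\end{proof}

Let $G$, $\mu$ and $E$ be as in this proof. By Theorems~\ref{thm.main}, \ref{thm.ker} and
\ref{thm.mult}, the Hankel operators unitarily equivalent to $G$ correspond bijectively to the
measures $\nu\in\calN$ with the following properties. First,
$$
\rho_++(\nu_+\wedge\nu_-)\sim\mu,\qquad(\nu_+\wedge\nu_-)_{\rm ac}\sim\chi_Eds,
$$
where $\rho$ is given by \eqref{a8}. Second, condition (c) of Theorem~\ref{thm.ker} holds
exactly when $\Ker G=\{0\}$.

\section{Examples}\label{sec.g}

The Carleman operator has kernel $1/(u+v)$ in $L^2(\bbR_+)$. In the Laguerre basis of
Section~\ref{sec.a2} it corresponds to $d\omega=dt$, that is, to
$$
\alpha_n=\frac{1+(-1)^n}{n+1}.
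$$

\begin{lemma}
For the Carleman operator, $\xi=\frac12\chi_{(0,\pi^2)}$, and $\nu$ is the semicircle measure
$$
d\nu(s)=\frac1\pi\sqrt{\pi^2-s^2}\,ds,\qquad\abs{s}<\pi.
$$
\end{lemma}

\begin{proof}
The Mellin transform turns this operator into multiplication by $\pi/\cosh(\pi k)$ in
$L^2(\bbR,dk)$; see \cite[Section 10.2]{Peller}. It sends $e_0=\sqrt2e^{-u}$ to a function
with squared modulus $1/\cosh(\pi k)$. Changing variables, we find
$$
d\rho(s)=\frac{2\,ds}{\pi\sqrt{\pi^2-s^2}},\quad0<s<\pi,
\qquad\text{and so}\qquad
\kappa(t)=\frac{t}{\sqrt{t^2+\pi^2}}.
$$
The formula for $\xi$ follows from \eqref{c1}. The unitary map $e_n\mapsto(-1)^ne_n$ fixes
$\alpha$ and anticommutes with $\Gamma_1$, so $\nu$ is even. An even measure is determined by
\eqref{a8}, and
\[
\frac1\pi\int_{-\pi}^\pi\frac{\sqrt{\pi^2-s^2}}{s^2+t^2}\,ds
=\frac{\sqrt{t^2+\pi^2}}{t}-1.\qedhere
\]
\end{proof}

Consequently, the positive Hankel operators with this SSF correspond to the measures
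$$
d\nu(s)=\frac{1+\theta(s)}\pi\sqrt{\pi^2-s^2}\,ds,
$$
where $\theta:(-\pi,\pi)\to[-1,1]$ is an arbitrary odd measurable function. Each of them has
purely absolutely continuous spectrum $[0,\pi]$, of multiplicity two where $\abs{\theta}<1$
and one elsewhere. The choice $\theta=0$ gives the Carleman operator. The choice
$\theta(s)=\operatorname{sign}s$ gives the only member of the family covered by \cite{GP}.

For an unbounded example, take $d\nu(s)=ds/\pi$ on $\bbR$. Then $\kappa(t)=t/(1+t)$, and
$d\rho(s)=\frac2\pi(1+s^2)^{-1}ds$ on $(0,\infty)$. The corresponding Hankel operator has
purely absolutely continuous spectrum $[0,\infty)$ of multiplicity two. By
Theorem~\ref{thm.dict}(iii), its measure $\omega$ is infinite, so $e_0$ is not even in its
form domain.

\appendix
\section{Background on Stieltjes functions and rank one perturbations}

Let $\calS$ be the class of functions $F$ analytic in $\bbC\setminus[0,\infty)$ such that
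$\Im F\geq0$ in the upper half-plane, $F\geq0$ on $(-\infty,0)$, and $F(-t^2)\to0$ as
$t\to\infty$. These are exactly the functions
$$
F(z)=\int_{[0,\infty)}\frac{d\tau(\lambda)}{\lambda-z},\qquad
\tau\geq0,\quad\int\frac{d\tau(\lambda)}{1+\lambda}<\infty,
$$
and $\tau$ is determined by $F$. Moreover, $\tau$ has a density in $\Xi$ if and only if
$\Im F\leq\pi$ in the upper half-plane; see \cite{KK,AD}. The map $F\mapsto\log(1+F)$ is a
bijection of $\calS$ onto this subclass, with inverse $F\mapsto e^F-1$. This gives a bijection
$\tau\mapsto\xi$ onto $\Xi$, and justifies \eqref{a7}.

The functions $(1+\lambda)/(\lambda+t^2)$, $t>0$, have dense span in $C([0,\infty])$. Hence
the measures $(1+\lambda)^{-1}d\tau_k$ converge weakly to $(1+\lambda)^{-1}d\tau$ if and only
if $F_k(-t^2)\to F(-t^2)$ for all $t>0$. The same applies to the measures
$(1+\lambda)^{-1}\xi_k\,d\lambda$ and the functions $\log(1+F_k)$. So $\tau\mapsto\xi$ is a
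homeomorphism.

The Aronszajn--Donoghue theorem \cite[Chapter 12]{Simon} is used in the following form. Let
$C$ be a bounded self-adjoint operator and $C'=C+c(\cdot,x)x$, with $c$ real and non-zero.
Then the spectral measures of $C$ and $C'$ at $x$ have equivalent absolutely continuous parts
and mutually singular singular parts.

\end{document}
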